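\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\biboptions{numbers,sort&compress}
\newcommand{\bp}{\bar M_{\rm Pl}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{result}{Result}

\begin{document}
\begin{frontmatter}

\title{Exact Metastability Thresholds in Quadratic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic gravity contains a spin-2 ghost of mass $M_2$. It has been argued that this ghost causes no runaways at energies below $E_2\sim(M_2\bp)^{1/2}$. We derive the actual thresholds from the full nonlinear equations, for the anisotropic (Bianchi I) metrics on which that proposal was tested. The shear obeys exactly the equation of a damped anharmonic oscillator. During inflation with Hubble rate $H_I>M_2/4$, the top of its barrier lies at $\sqrt{M_2^2+2H_I^2}/3$. Almost every solution, however anisotropic, then either isotropizes or collapses in finite time, and anisotropic inflation separates the two outcomes. With radiation alone, or in vacuum, generic anisotropies of arbitrarily small size end in a curvature singularity. Hence no threshold fixed by the couplings alone can exist. Dust or vacuum energy restores a threshold, which we also compute.
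\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

We study quadratic gravity (QG), defined in the Jordan frame by
\be
S=\int d^4x\sqrt{-g}\left(\frac{R^2}{6f_0^2}-\frac{W^2}{2f_2^2}-\frac{\bp^2}{2}R+\mathscr L_m\right). \label{S}
\ee
Here $W^2$ is the square of the Weyl tensor, $f_0^2$ and $f_2^2$ are positive, and the conventions are those of~\cite{Salvio}. The theory is renormalizable~\cite{Stelle} and its $R^2$ term supplies an inflaton~\cite{Starobinsky}. The price is a spin-2 ghost of mass $M_2=f_2\bp/\sqrt2$, which leaves the classical energy without a lower bound. A natural Higgs mass calls for $f_2\lesssim10^{-8}$~\cite{Agravity}.

Salvio~\cite{Salvio} proposed that the ghost is metastable. In his picture no runaway occurs if the energy scales of the initial conditions obey
\be
E\ll E_2\equiv\left(\frac{M_2\bp}{\sqrt2}\right)^{1/2}\quad\mbox{(spin-2 sector)},\qquad
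E\ll E_m\equiv f_2^{1/4}\bp\quad\mbox{(matter sector)}. \label{old}
\ee
These conditions were obtained by power counting. They were supported by numerical Bianchi I solutions, in which small anisotropies decay and large ones make the universe collapse.

Stable or long-lived ghosts are known in several simpler models~\cite{Smilga,Gross,Deffayet} (see~\cite{Review} for a review). In QG there are numerical evolutions without symmetry~\cite{Held} and a continuing discussion of linear perturbations during inflation~\cite{Ivanov,DeFelice,Palomares,Trankle}. Closest to our subject, Barrow and Hervik~\cite{BH} determined the local stability of the Bianchi I equilibria and found an anisotropically inflating saddle. Small anisotropies were studied in~\cite{Reis}, and basins of attraction have been mapped numerically~\cite{Vitenti,Toporensky,Basins}. To our knowledge, neither the height of the barrier nor the fate of general large anisotropies has been established. These are the questions we answer.

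Our method rests on two facts: ({\it i}) one integration turns the 4-derivative shear equation into an oscillator with a metastable potential; ({\it ii}) in conformal time the whole system describes a particle with {\it positive} kinetic energy in a quartic potential. The first gives an explicit safe region for every $M_2$. The second controls solutions of any size.

We then follow the universe beyond inflation, where Conditions~(\ref{old}) turn out to be insufficient, and derive the bound that replaces them.

\section{The ghost barrier}

\subsection{A damped anharmonic oscillator}\label{toy}

The mechanism is easiest to see in a mechanical model. Let $\gamma(t)$ and $\pi(t)$ be vectors in a plane, set $A\equiv|\gamma|$, and consider
\be
\ddot\gamma+3H\dot\gamma+(m^2-9A^2)\gamma=\pi,\qquad \dot\pi=-3H\pi. \label{osc}
\ee
For now $m>0$ is a constant and $H(t)$ is a given function. The potential
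\be
V(A)=\frac{m^2}{2}A^2-\frac94A^4
\ee
rises to a maximum $m^4/36$ at $A=m/3$ and is unbounded below.

The force $\pi$ does work, so the mechanical energy need not decrease. To account for it, choose $0<b\le m/3$ and define
\be
G_b\equiv\frac{|\dot\gamma|^2}{2}+V(A)+b|\pi|-\pi\cdot\gamma .
\ee
Eqs.~(\ref{osc}) give
\be
\dot G_b=-3H\left(|\dot\gamma|^2+b|\pi|-\pi\cdot\gamma\right). \label{Gdot}
\ee
While $A\le b$ and $H\ge0$ we therefore have $|\dot\gamma|^2/2+V(A)\le G_b\le G_b(0)$. Suppose that initially
\be
\boxed{A<b,\qquad G_b<V(b)}\qquad\mbox{(barrier condition)}, \label{barrier}
\ee
and define $b_1<b$ by $V(b_1)=G_b(0)$. {\it Then $A\le b_1$, and $\dot\gamma$ and $\pi$ are bounded, for as long as $H\ge0$.}

The proviso on $H$ matters. In gravity the oscillator acts back on $H$ and may reverse its sign.

\subsection{The shear in quadratic gravity}\label{QG}

We work in the Einstein frame, where the $R^2$ term becomes a scalar $\omega$ that we count as matter~\cite{Salvio}. The metric is
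\be
ds^2=dt^2-\sum_{i=1}^3a_i^2(dx^i)^2,\qquad a_{1,2}=a\,e^{\beta_+\pm\sqrt3\beta_-},\qquad a_3=a\,e^{-2\beta_+}.
\ee
We put $H=\dot a/a$, $\gamma=(\dot\beta_+,\dot\beta_-)$ and $A=|\gamma|$. Matter has energy density $\rho$ and isotropic pressure $P$.

Let a prime denote the derivative with respect to conformal time, $d\eta=dt/a$, and define
\be
x\equiv M_2\,a,\qquad v\equiv a\gamma=(\beta_+',\beta_-').
\ee
Up to a total derivative, $a^4W^2=12|v'|^2+48|v|^4$ (see e.g.~\cite{Reis}). The gravitational Lagrangian is thus
\be
L=\frac{3\bp^2}{M_2^2}\left(-x'^2+x^2|v|^2-|v'|^2-4|v|^4\right).
\ee
It does not contain $\beta_\pm$, so the conjugate momenta are conserved; the same integration was used in conformal gravity in~\cite{Demaret}. We write these momenta as $6\bp^2k/M_2^2$, with $k$ a constant vector. The equations of motion and the Hamiltonian constraint are then
\begin{gather}
v''=k+(8|v|^2-x^2)v,\qquad x''=\frac{\rho-3P}{6M_2^2\bp^2}\,x^3-x|v|^2, \label{conf}\\
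x'^2+|v'|^2+x^2|v|^2-4|v|^4-2k\cdot v=\frac{\rho\,x^4}{3M_2^2\bp^2}. \label{confC}
\end{gather}

To return to cosmic time, use $v'=a^2(\dot\gamma+H\gamma)$ and $v''=a^3[\ddot\gamma+3H\dot\gamma+(\dot H+2H^2)\gamma]$. {\it The shear then obeys precisely Eqs.~(\ref{osc})}, with
\be
\pi=\frac{k}{a^3},\qquad m^2=M_2^2+\frac{\rho-3P}{6\bp^2},
\ee
and the remaining equations are
\begin{gather}
\dot H=m^2-M_2^2-2H^2-A^2, \label{Hdot}\\
M_2^2H^2+|\dot\gamma+H\gamma|^2+M_2^2A^2-4A^4-2\pi\cdot\gamma=\frac{M_2^2\rho}{3\bp^2}. \label{Fried}
\end{gather}
Eliminating $\pi$ reproduces the equations integrated numerically in Sec.~3 of~\cite{Salvio}. An initial condition is a choice of $(H,\gamma,\dot\gamma,\pi)$ satisfying~(\ref{Fried}). We normalize $a(0)=1$.

We first take a constant density, $\rho=-P=3\bp^2H_I^2$ with $H_I>0$, so that
\be
m^2=M_2^2+2H_I^2 .
\ee
This describes a cosmological constant or a scalar at a stationary point of its potential. It is also the plateau limit of Starobinsky inflation (Sec.~\ref{roll}). We say that a solution {\it isotropizes} if it exists for all $t\ge0$, with $H\to H_I$ and $(\gamma,\dot\gamma,\pi)\to0$.

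\begin{result}\label{R1}
For any $M_2>0$, let
\be
\boxed{A_*\equiv\min\left\{\frac13\sqrt{M_2^2+2H_I^2},\ \sqrt2\,H_I\right\}}\qquad\mbox{(during inflation)}. \label{Astar}
\ee
If $H\ge0$ and Condition~(\ref{barrier}) holds at $t=0$ for some $b\le A_*$, then $A<b$ at all later times and the solution isotropizes exponentially fast.
\end{result}

Indeed, while $A<b$, Eq.~(\ref{Hdot}) gives $\dot H=2H_I^2-A^2>0$ at any zero of $H$. So $H$ cannot become negative, and Sec.~\ref{toy} keeps $A\le b_1$. Also $H\le\max\{H(0),H_I\}$. All variables are therefore bounded and the solution is global.

Since $\dot H\ge2H_I^2-b_1^2-2H^2$, we have $\liminf H>0$, and so $\pi\to0$. On the limit set $G_b$ is constant, so~(\ref{Gdot}) forces $\dot\gamma=0$ there. Eq.~(\ref{osc}) then gives $\gamma=0$, and hence $H\to H_I$. The linearization at this point has exponents
\be
-4H_I,\qquad -3H_I,\qquad \tfrac12\Big(-3H_I\pm\sqrt{H_I^2-4M_2^2}\Big). \label{exps}
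\ee
All have negative real part, so the convergence is exponential.

For $M_2<4H_I$ we have $A_*=m/3$, and the barrier condition cannot be relaxed. The top of the barrier is itself a solution:
\be
A=\frac m3,\qquad \dot\gamma=\pi=0,\qquad H=H_*\equiv\sqrt{\frac{16H_I^2-M_2^2}{18}}. \label{top}
\ee
This is the anisotropic inflation of Barrow and Hervik~\cite{BH}. It has $G_{m/3}=V(m/3)$ and never isotropizes.

\section{Nonlinear evolution of large anisotropies}

\subsection{Collapse}\label{coll}

We say that a solution {\it collapses} if $a\to0$ at a finite conformal time, and hence at a finite time $t_*$. We will need two properties.

The first is a continuation criterion for matter with $\rho=\rho(a)$. {\it Suppose that $x>0$ and $x''\le-x|v|^2/2$ on a finite interval $[\eta_0,\eta_*)$. Then either $x\to0$ or the solution continues beyond $\eta_*$.} Being concave and positive, $x$ has a finite limit. If the limit is positive, integrating the inequality twice gives $\int(\eta_*-\eta)|v|^2d\eta<\infty$. The $v$-equation implies
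\be
|v(\eta)|\le C+\int_{\eta_0}^\eta(\eta_*-\tilde\eta)\,(8|v|^2+x^2)\,|v|\,d\tilde\eta ,
\ee
so $v$ is bounded by Gronwall's inequality. Then $v'$ and $x'$ are bounded by~(\ref{conf}), and the solution continues.

The second concerns the curvature. {\it In a collapse $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ is unbounded, unless $\pi$ lies on one of the three lines $\pi_-=0$, $\pi_-=\pm\sqrt3\,\pi_+$.} With $H_i=\dot a_i/a_i$, this invariant equals
\be
4\sum_i(\ddot a_i/a_i)^2+4\sum_{i<j}(H_iH_j)^2 .
\ee
Suppose it is bounded, and set $\tau=t_*-t$. Each $a_i$ then solves a linear equation with a bounded coefficient, so $a_i$ and $\dot a_i$ have limits that cannot both vanish. One of the $a_i$ tends to zero. Permuting the axes, which permutes the three lines, we take it to be $a_3$. It follows that
\be
H_3=-1/\tau+O(\tau),\qquad H_{1,2}=O(\tau),\qquad \dot H_{1,2}=O(1),
\ee
and $a^3/\tau$ has a positive limit. Consequently $\gamma_-=O(\tau)$, $\dot\gamma_-=O(1)$, $3H=-1/\tau+O(\tau)$ and $9A^2=1/\tau^2+O(1)$. Also $m^2=M_2^2-R/6$ is bounded. Eq.~(\ref{osc}) becomes
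\be
\frac{d}{dt}\left(\dot\gamma_--\frac{\gamma_-}{\tau}\right)=\frac{k_-}{a^3}+O(\tau).
\ee
The bracket is bounded while $\int dt/a^3$ diverges. Hence $k_-=0$, as claimed.

\subsection{The possible fates of the universe}\label{fates}

In general relativity every expanding Bianchi I universe with a positive cosmological constant isotropizes~\cite{Wald}. The counterpart of that theorem in QG is the following.

\begin{result}\label{R2}
Let $\rho=3\bp^2H_I^2$ and $M_2\ne4H_I$. Every solution with $\pi\ne0$ does exactly one of the following:
\begin{itemize}
\item[(i)] it isotropizes;
\item[(ii)] it collapses;
\item[(iii)] for $M_2<4H_I$, it approaches anisotropic inflation~(\ref{top}) as $t\to\infty$; for $M_2>4H_I$, it exists for all conformal times with $a$ bounded above.
\end{itemize}
The initial conditions of types (i) and (ii) form open sets. For $M_2<4H_I$ those of type (iii) form an immersed hypersurface, so almost every solution isotropizes or collapses.
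\end{result}

To prove this, set $\mu=H_I^2/M_2^2$, $q=(x,v)\in\mathbb R^3$ and $K=(0,k)$. Eqs.~(\ref{conf})--(\ref{confC}) read
\be
q''=\nabla Q(q)+K,\qquad |q'|^2=2Q+2K\cdot q,\qquad Q\equiv\tfrac12\left(\mu x^4-x^2|v|^2+4|v|^4\right). \label{particle}
\ee
For the moment we let $x$ take either sign. On the unit sphere
\be
2Q=(\mu+5)|v|^4-(2\mu+1)|v|^2+\mu .
\ee
The critical points of $Q$ on the sphere are therefore:
\begin{itemize}
\item the poles $v=0$, where $Q=\mu/2$;
\item the equator $x=0$, where $Q=2$;
\item two circles $9|v|^2=(1+2\mu)x^2$, where $Q$ takes its minimum $Q_0=(16\mu-1)/(8\mu+40)$.
\end{itemize}
Note that $Q_0>0$ exactly when $M_2<4H_I$.

{\it Bounded orbits.} If $q$ is bounded, so is $q'$, and the orbit exists for all $\eta\geq0$. From~(\ref{particle}) we obtain the identity
\be
(|q|^2)''=3|q'|^2+6Q. \label{virial}
\ee
For $Q_0>0$ the function $|q|^2$ is convex. If it is bounded, it converges and $\int Q\,d\eta<\infty$, so $q\to0$. But then $q''\to K\ne0$, which is impossible. Bounded orbits can thus occur only for $M_2>4H_I$.

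{\it Unbounded orbits.} We borrow McGehee's rescaling from celestial mechanics~\cite{McGehee}:
\be
r=|q|,\quad n=\frac qr,\quad y=\frac{q'}{r^2},\quad \zeta=\frac1{r^3},\quad \nu=n\cdot y,\quad u=y-\nu n,\quad ds=r\,d\eta .
\ee
Eqs.~(\ref{particle}) become
\be
\frac{dn}{ds}=u,\qquad \frac{dy}{ds}=\nabla Q(n)+\zeta K-2\nu y,\qquad \frac{d\zeta}{ds}=-3\nu\zeta,\qquad |y|^2=2Q(n)+2\zeta K\cdot n. \label{McG}
\ee
This system is regular at $\zeta=0$, and $y$ is bounded whenever $\zeta$ is. Using $n\cdot\nabla Q=4Q$ and the last relation, we find
\be
\frac{d\nu}{ds}=3|u|^2-3\zeta K\cdot n. \label{nu}
\ee
Suppose that, at some $s_0$ and for some $\nu_1>0$,
\be
\nu>\nu_1+\zeta|k|/\nu_1. \label{trap}
\ee
While $\nu\ge\nu_1$ we have $\int_{s_0}3\zeta\,ds\le\zeta(s_0)/\nu_1$. By~(\ref{nu}), $\nu$ then stays above $\nu_1$ forever, and $\zeta$ decays exponentially in $s$.

Every unbounded orbit eventually satisfies~(\ref{trap}). To see this, let $s_j$ be the first time at which $r$ reaches the large integer $j$, so that $\nu(s_j)\ge0$. A subsequence of the states at $s_j$ converges to a state with $\zeta=0$ and $\nu\ge0$. Along the orbit of this limit state $\nu$ is nondecreasing. If $\nu$ vanished on a unit interval, we would have $u=0$, $y=0$ and $\nabla Q(n)=0$ there, which requires $\mu=1/16$. So $\nu$ is positive after unit time. By continuity, (\ref{trap}) holds at $s_j+1$ for some large $j$.

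Once~(\ref{trap}) holds, $\nu+3\int\zeta K\cdot n\,ds$ is nondecreasing and bounded, so $\nu$ converges to some $\nu_\infty>0$. On the limit set, which is connected and invariant, Eqs.~(\ref{McG})--(\ref{nu}) give
\be
u=0,\qquad \nabla Q(n)=2\nu_\infty^2n,\qquad \nu_\infty^2=2Q(n).
\ee
Thus $n$ approaches a pole, the equator or, if $Q_0>0$, one of the two circles. This takes a finite conformal time $\int ds/r$.

{\it Return to the metric.} If $x$ vanishes somewhere along the orbit, the universe collapses there. Otherwise $x>0$ throughout, and
\be
\gamma=M_2\frac{n_v}{n_x},\quad H=M_2\frac{y_x}{n_x^2},\quad \dot\gamma=M_2^2\,\frac{n_xy_v-n_vy_x}{n_x^3},\quad \pi=\frac{M_2^3\zeta k}{n_x^3},\quad dt=\frac{n_x\,ds}{M_2}.
\ee
The pole gives (i). The circle, or a bounded orbit, gives (iii). Near the equator $x''\le-x|v|^2/2$, and $v$ diverges at a finite $\eta$. The continuation criterion then gives $x\to0$, which is (ii).

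{\it Openness.} An isotropizing solution eventually satisfies the hypotheses of Result~\ref{R1} with $H>0$. These are open conditions, so (i) is open.

A zero of $x$ is simple, because $x$ solves a linear homogeneous equation. It therefore survives small changes of the initial conditions. If instead $n$ approaches the equator, then $\nu\to2$. Choose $0<\nu_1<2$ with $\nu_1^2>2Q_0$. At a late time, all nearby orbits satisfy~(\ref{trap}) and $\nu_1^2-2\zeta|k|>2Q_0$, and have $n$ between the two circles. From then on $2Q(n)\ge\nu_1^2-2\zeta|k|>2Q_0$. These orbits cannot reach the circles, so they also approach the equator, and collapse. Hence (ii) is open.

{\it The separating set.} Near the circle of equilibria~(\ref{top}) we can solve~(\ref{Fried}) for $H$ and use $(\gamma,\dot\gamma,\pi)$ as coordinates. Since $V''(m/3)=-2m^2$, linearizing~(\ref{osc}) gives the exponents
\be
0,\qquad -3H_*\ \mbox{(three times)},\qquad \tfrac12\Big(-3H_*\pm\sqrt{9H_*^2+8m^2}\Big),
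\ee
in agreement with~\cite{BH}. The zero mode is tangent to the circle, and exactly one exponent is positive. The circle is therefore normally hyperbolic. By the stable manifold theorem~\cite{HPS}, the points converging to it form an immersed submanifold of codimension one. This completes the proof.

\subsection{The exact threshold}\label{exact}

Result~\ref{R2} shows that, for $M_2<4H_I$, a continuous family of initial conditions with $\pi\neq0$ can pass from inflation to collapse only through anisotropic inflation. We can locate the transition exactly when the shear is initially stationary. This is the kind of initial condition scanned in the collapse plot of~\cite{Salvio}.

For $\dot\gamma=\ddot\gamma=0$ and $A=A_0$, the constraint is
\be
(M_2^2+A_0^2)H^2=M_2^2H_I^2+(M_2^2+4H_I^2)A_0^2-14A_0^4 .
\ee
For $M_2<4H_I$ it has a root $H>0$ for all $A_0$ in an interval that starts at zero and extends beyond $m/3$.

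\begin{result}\label{R3}
Let $M_2<4H_I$, and let $\dot\gamma=\ddot\gamma=0$ and $H>0$ at $t=0$. The solution isotropizes if and only if
\be
\boxed{A_0<\frac13\sqrt{M_2^2+2H_I^2}}\ .
\ee
At equality it is the anisotropic inflation~(\ref{top}). For larger $A_0$ it collapses.
\end{result}

The case $A_0=0$ is de Sitter space. Otherwise the motion takes place on a line. Let $g$ be the component of $\gamma$ along it, with $g(0)=A_0$. Then $\pi=V'(A_0)/a^3$ and $\dddot g(0)=-3HV'(A_0)$. For $A_0=m/3$ this gives~(\ref{top}).

If $A_0<m/3$, then $0<g<A_0$ and $\dot g<0$ for small $t>0$. The function $G_{A_0}$ starts at $V(A_0)$ and decreases strictly. Result~\ref{R1} thus applies at a slightly later time, with $b=A_0$.

If $A_0>m/3$, then $V'(A_0)<0$ and $g$ starts to grow. As long as $H>0$ and $g\ge A_0$,
\be
\frac{d}{dt}(a^3\dot g)=a^3\left[\frac{V'(A_0)}{a^3}-V'(g)\right]>0 ,
\ee
so $g$ keeps growing. If $H$ stayed positive, none of the cases in Result~\ref{R2} could occur. Hence $H$ has a first zero, at which $\dot g>0$ and $\dot H\le0$.

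At that time $x'=0$, $2\mu x^2-|v|^2\le0$ and $(|q|^2)'>0$. By~(\ref{virial}), $|q|$ increases from then on. While $x'\le0$, it follows that $|v|$ increases and that $x''=x(2\mu x^2-|v|^2)<0$. The universe therefore never expands again. This excludes (i) and (iii), so it collapses.

The Planck mass enters Results~\ref{R1}--\ref{R3} only through $H_I$. At fixed $M_2$ and $H_I$ one can raise $E_2$ at will without changing any solution. {\it The inflationary threshold is thus unrelated to $E_2$.} The collapse plot of~\cite{Salvio} could not distinguish $E_2$ from the Hubble scale, because it was made with $H(0)=1.2E_2$.

\subsection{A rolling inflaton}\label{roll}

The same threshold governs Starobinsky inflation when it starts far out on the plateau. In this subsection we set $\bp=1$ and define
\be
z=e^{-\sqrt{2/3}\,\omega},\qquad \xi=\dot\omega,\qquad H_I^2=f_0^2/8 .
\ee
The potential is $3H_I^2(1-z)^2$. Eqs.~(\ref{osc}) and~(\ref{Hdot}) are supplemented by
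\be
\dot z=-\sqrt{2/3}\,z\,\xi,\qquad \dot\xi=-3H\xi-2\sqrt6H_I^2z(1-z),\qquad m^2=M_2^2+2H_I^2(1-z)^2-\frac{\xi^2}{6}.
\ee
The system is polynomial, and the invariant set $z=\xi=0$ is the constant-density model. Consider a sequence of initial conditions converging to a point of that set.

If the limit solution collapses, continuous dependence shows that $\inf_t a\to0$ along the sequence.

If it isotropizes, write $X=(\gamma,\dot\gamma,\pi)$. By~(\ref{exps}) there is a Euclidean norm that strictly decreases under the linearized flow of $X$. For a small fixed $d$, consider the region
\be
\|X\|\le d,\qquad |\xi|\le d,\qquad |H-H_I|\le d,\qquad 0\le z\le d^2 .
\ee
There the linear equation for $X$ receives corrections $O(d)X$, so $X$ decays exponentially. Moreover $\dot\xi=-3H_I\xi+O(d^2)$ and $\dot H=-4H_I(H-H_I)+O(d^2)$. An orbit can therefore leave only through $z=d^2$.

The orbits of our sequence are inside the region at a fixed time, with $z\to0$. Since $|\dot z|\le d\,z$, the time they spend there diverges, and $X\to0$ at the exit. The exit points lie in a compact set and approach expanding Friedmann initial conditions, whose solutions are global. {\it The anisotropy hence tends to zero at the end of the plateau, and uniformly over any fixed time afterwards.}

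The condition $M_2<4H_I$ now reads $f_2<2f_0$, and it holds for a natural Higgs mass. With the values $f_0=1.6\cdot10^{-5}$ and $f_2=10^{-8}$ used in~\cite{Salvio},
\be
A_*\approx2.7\cdot10^{-6}\bp\approx380\,M_2\approx E_2/27 .
\ee
As $f_2\to0$, the scale $E_2$ vanishes but $A_*$ tends to $\sqrt2H_I/3$. For $f_2\lesssim10^{-11}$, inflation survives anisotropies above $E_2$.

\section{Later epochs and cosmological implications}

\subsection{Radiation and vacuum}\label{rad}

Now take $\rho=\rho_r/a^4$, with $\rho_r\ge0$. Traceless matter does not source $\omega$, so we may set $\omega=0$, and the two frames then coincide. What follows concerns exact solutions of~(\ref{S}) for arbitrary $f_0$ and $f_2$.

The oscillator still has a barrier, at $A=M_2/3$. However, nothing now keeps $H$ positive.

\begin{result}\label{R4}
With radiation alone, or in vacuum, every solution whose initial vectors $\gamma$, $\dot\gamma$, $\ddot\gamma$ do not lie on a common line collapses.
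\end{result}

Assume that such a solution does not collapse. Since $x''=-x|v|^2$, the criterion of Sec.~\ref{coll} shows that it exists for all $\eta\ge0$ with $x>0$. A positive concave function on a half-line cannot decrease. Denoting initial values by a subscript $0$, we get
\be
x'\ge0,\qquad x_0\le x\le x_0+x_0'\eta,\qquad \int_0^\infty x|v|^2d\eta\le x_0'. \label{concave}
\ee

Let $v_\perp$ be the component of $v$ along a unit vector orthogonal to $k$. By hypothesis it is not identically zero, and it obeys
\be
v_\perp''=(8|v|^2-x^2)v_\perp .
\ee
Define $N=v_\perp'^2+x^2v_\perp^2$, so that $N_0>0$ and $|v_\perp v_\perp'|\le N/(2x)$. Then
\be
N'=2xx'v_\perp^2+16|v|^2v_\perp v_\perp'\ge-\frac{8|v|^2}{x}N .
\ee
Together with~(\ref{concave}), this gives $N\ge N_0\,e^{-8x_0'/x_0^2}$ at all times. Next,
\be
\left(\frac{v_\perp v_\perp'}{x}\right)'\ge\frac Nx\left(1-\frac{x'}{2x^2}\right)-2xv_\perp^2 .
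\ee
The function $x'/x^2$ is nonincreasing and integrable, so it tends to zero. By~(\ref{concave}), the last term is integrable, while $\int d\eta/x$ diverges. Hence $v_\perp v_\perp'/x\to+\infty$, and so $v_\perp^2\to\infty$. This contradicts~(\ref{concave}) and proves the result.

No lower bound on the size of the anisotropy was used. For example, take
\be
\gamma=(A_0,0),\qquad \dot\gamma=(0,M_2A_0/2),\qquad \ddot\gamma=0 .
\ee
The constraint becomes
\be
(M_2^2+A_0^2)H^2=\frac{M_2^2\rho_r}{3\bp^2}+\frac34M_2^2A_0^2-14A_0^4 ,
\ee
which has a root $H>0$ for small $A_0$. When $A_0$ and $H$ are both much smaller than $M_2$, the ratio $\pi_-/\pi_+\approx3H/(2M_2)$ is small and nonzero. By Sec.~\ref{coll}, the collapse is then a curvature singularity.

As $A_0\to0$ these initial conditions approach those of the radiation-dominated Friedmann universe. If also $\rho_r\to0$, they approach flat space and every energy scale in them vanishes. {\it Conditions~(\ref{old}) therefore do not prevent runaways, and neither does any other energy bound that depends only on the couplings.}

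The physical reason is that an oscillating ghost gravitates like dust of negative density, which dilutes more slowly than radiation. Its eventual domination was found in perturbation theory by Ivanov and Tokareva~\cite{Ivanov}. Result~\ref{R4} establishes the nonlinear outcome.

\subsection{Dust and vacuum energy}

Ordinary dust can outweigh the ghost. Let the Einstein-frame density be $\rho=\rho_\Lambda+\rho_m/a^3+\rho_r/a^4$, with nonnegative coefficients and $\rho_\Lambda+\rho_m>0$. Define
\be
h(a)=\sqrt{\frac{\rho}{3\bp^2}},\qquad h_0=h(1),\qquad A_c=\inf_{a\ge1}a^{3/2}h(a),
\ee
and measure the amplitude of the anisotropy by
\be
\mathcal A=\left(\frac{|\dot\gamma+\frac32H\gamma|^2}{M_2^2}+\Big|\gamma-\frac{\pi}{M_2^2}\Big|^2\right)^{1/2}+\frac{|\pi|}{M_2^2}\ \ge A .
\ee

\begin{result}\label{R5}
Let $0<\epsilon<1$ and $h_0\le\epsilon^{3/2}M_2/72$. If $H>0$ and
\be
\boxed{\mathcal A\le(1-\epsilon)A_c}\qquad\mbox{(after inflation)}
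\ee
at $t=0$, the universe expands forever, with $\mathcal A\le h$ and $\sqrt\epsilon\,h/2\le H\le2h$. Conversely, if $(1+\epsilon)A_c^2\le h_0^2$, there are initial conditions with $H>0$ and $\mathcal A\le(1+\epsilon)A_c$ whose expansion cannot proceed beyond a finite value of $a$.
\end{result}

For the first part, we work on the maximal interval on which $H>0$ and $\mathcal A\le(1-\epsilon/2)h$. The constraint~(\ref{Fried}) can be written as
\be
H^2=h^2+\frac{|\pi|^2}{M_2^4}+\frac{4A^4}{M_2^2}-\left(\frac{|\dot\gamma+H\gamma|^2}{M_2^2}+\Big|\gamma-\frac{\pi}{M_2^2}\Big|^2\right). \label{Fried2}
\ee
This gives $H\le2h$. The square root of the last bracket is at most $\mathcal A\,[1+H/(2M_2)]\le(1-\epsilon/4)h$. Hence $H\ge\sqrt\epsilon\,h/2$.

By~(\ref{osc}) and~(\ref{Hdot}), the variables $\psi=a^{3/2}\gamma$ and $\psi_E=a^{3/2}\pi/M_2^2$ obey
\be
\ddot\psi+M_2^2(\psi-\psi_E)=\Delta\,\psi,\qquad \Delta=\frac{m^2-M_2^2}{2}-\frac34H^2+\frac{15}{2}A^2 .
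\ee
Since $0\le m^2-M_2^2\le2h^2$, we have $|\Delta|\le9h^2$. Now
\be
a^{3/2}\mathcal A=|Z|+|\psi_E|,\qquad Z\equiv(\dot\psi/M_2,\ \psi-\psi_E).
\ee
The vector $Z$ evolves by a rotation plus the source $(\Delta\psi/M_2,-\dot\psi_E)$. For $H>0$, $|\psi_E|$ decreases at exactly the rate $|\dot\psi_E|$. It follows that
\be
\frac{d\ln(a^{3/2}\mathcal A)}{d\ln a}\le\frac{|\Delta|}{M_2H}\le\frac\epsilon4\,\frac{h}{h_0}\le\frac\epsilon4\left(a^{-3/2}+\lambda\right),\qquad \lambda\equiv\frac{h(\infty)}{h_0}\le1 .
\ee
Integrating,
\be
\mathcal A\le(1-\epsilon)\,A_c\,e^{\epsilon/6}\,a^{-3/2+\epsilon\lambda/4}.
\ee
For $\lambda a\le1$ we use $a^{\epsilon\lambda/4}\le e^{\epsilon/4}$ and $A_ca^{-3/2}\le h$. For $\lambda a>1$ we use $A_ca^{-3/2+\epsilon\lambda/4}\le h_0/a\le h$. In both cases
\be
\mathcal A\le(1-\epsilon)e^{\epsilon/2}h<(1-\epsilon/2)h .
\ee
The assumed bounds can thus never be saturated. All variables stay bounded, so the interval is infinite.

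For the converse, take $\pi=0$, $\dot\gamma\perp\gamma$ and $|\dot\gamma|=M_2A_0$, where $2A_0^2=(1+\epsilon)A_c^2$. The constraint has a root $0<H\le h_0$, and
\be
\mathcal A(0)^2=2A_0^2\left(1+\frac{9H^2}{8M_2^2}\right)\le(1+\epsilon)^2A_c^2 .
\ee
The force in~(\ref{osc}) is now central, so $a^3|\gamma\wedge\dot\gamma|=M_2A_0^2$ is conserved. During the expansion, (\ref{Fried}) gives $M_2^2A^2-4A^4\le M_2^2h_0^2$, and continuity keeps $A^2<2h_0^2$. Therefore
\be
H^2\le h^2-\frac{A_0^4}{a^6A^2}-A^2\left(1-\frac{8h_0^2}{M_2^2}\right)\le h^2-\frac{2A_0^2}{a^3}\sqrt{1-\frac{8h_0^2}{M_2^2}} .
\ee
By the definition of $A_c$, the right-hand side is negative at some finite $a$, which the expansion cannot reach. This proves the result.

For the observed densities $A_c^2\approx\rho_m/(3\bp^2)$, where $\rho_m$ is the matter density at the initial time. In the radiation era the tolerated anisotropy is thus a fraction $(a/a_{\rm eq})^{1/2}$ of the Hubble rate, with $a_{\rm eq}$ the scale factor at matter-radiation equality. At a temperature of $1$~MeV this fraction is about $10^{-3}$.

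Inflation can supply such small values. Suppose that the inflationary density turns suddenly, at a time $t_e$, into a fixed mixture of the above form with $h(\infty)<M_2/250$. The variables $(H,\gamma,\dot\gamma,\pi)$ are continuous at $t_e$. Under the hypotheses of Result~\ref{R1}, the anisotropy at $t_e$ tends to zero as $t_e\to\infty$. A fixed time later, the isotropic solution satisfies the hypotheses of Result~\ref{R5} strictly, with $\epsilon=1/2$. By continuity, so does the anisotropic one for large $t_e$. {\it Every solution covered by Result~\ref{R1} thus remains regular throughout this cosmological history, provided that inflation lasts long enough.}

\section{Conclusions}

We have replaced the estimates~(\ref{old}) by thresholds derived from the nonlinear Bianchi I equations. During inflation the shear is confined by an exact barrier, which gives the safe region of Result~\ref{R1} for every ghost mass. For $M_2<4H_I$ the top of the barrier is at $\sqrt{M_2^2+2H_I^2}/3$. Almost all solutions then isotropize or collapse, and the Barrow--Hervik solution marks the boundary. This confirms Salvio's idea that energies far above $M_2$ can be harmless. The protection, however, comes from the expansion and persists as $f_2\to0$.

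After inflation the conclusion is different. With radiation alone, or in vacuum, generic arbitrarily small anisotropies lead to a singularity. Dust or vacuum energy restores the threshold $A_c$, which is sharp as $H/M_2\to0$. Metastability in QG is therefore a property of the cosmological history as well as of the couplings.

Unlike local stability analyses~\cite{BH,Reis} and numerical surveys~\cite{Salvio,Basins}, the classification above covers initial conditions of any size and all later times. It is classical and restricted to diagonal Bianchi I metrics. The collapsing solutions suffice to rule out~(\ref{old}) as a general criterion, but our stability statements do not cover inhomogeneous perturbations. Extending the barrier to them is the natural next step.

\end{document}
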